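\documentclass[10pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{defin}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[theo]{Remark}
\newcommand\Cb{\mathbb C}
\newcommand\Pb{\mathbb P}
\newcommand\Qb{\overline{\mathbb Q}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\ord{\operatorname{ord}}
\newcommand\D{\mathsf D}
\newcommand\cM{\mathcal M}
\newcommand\cN{\mathcal N}
\newcommand\cF{\mathcal F}
\newcommand\cS{\mathcal S}
\newcommand\br[1]{\langle #1\rangle}

\begin{document}
\noindent{\LARGE\bfseries A Belyi theorem for irregular connections\\[2pt]
and universality of Painlev\'e III ($D_8$)}
\vspace{0.6cm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
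\end{center}

\begin{abstract}
We show that direct images and Fourier transforms reduce the exponential factors of a meromorphic connection on a compact curve (a) to Poincar\'e rank $1$ in all cases, and (b) to those of Painlev\'e~V if and only if they are defined over $\Qb$ up to a common factor. As a consequence, every isomonodromic flow that rescales algebraic exponential factors, in any genus and rank, is an exact reduction of the matrix Painlev\'e~III equation of type $D_8$. The two tau functions agree up to an elementary factor. This applies to the general solutions of Painlev\'e I--V; for instance, Painlev\'e~I is contained in the $8\times8$ equation.
\end{abstract}

\section{Introduction}

Gamayun, Iorgov and Lisovyy \cite{GIL12,GIL13} proposed explicit series for the tau functions of Painlev\'e VI, V and III, passing from one equation to the next by limits along the confluence diagram. In gauge theory these limits decouple massive flavors, while the other arrows of the diagram lead to Argyres--Douglas theories \cite{BLMST}. The decoupling chain ends with the pure $\mathrm{SU}(2)$ theory, that is, with the Painlev\'e~III ($D_8$) equation and its tau function:
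\begin{gather}
\label{D8} q_{tt}=q_tq^{-1}q_t-\frac{q_t}{t}+\frac{2q^2}{t^2}-\frac2t,\\
\label{tauD8} t\partial_t\ln\tau_{\mathrm{III}}=\Tr\Bigl[\tfrac14\bigl(tq^{-1}q_t-1\bigr)^2-q-tq^{-1}\Bigr].
\end{gather}
Gavrylenko and Lisovyy \cite{GL17} took the scalar equation as the test case for extending their Fredholm determinant method \cite{GL16} to irregular singularities, since it already displays most of the difficulties. We have written it so that $q$ may be an invertible $n\times n$ matrix. This is the matrix equation of \cite{Kaw,BCR}, with no restriction on its conserved commutator. It has no parameter other than $n$.

A confluence is a limit, and it does not express one transcendent through another. The known exact relations between isomonodromic systems are of two main kinds. Folding transformations \cite{TOS}, and their matrix versions \cite{BGS}, start from equations with special parameters. Harnad duality and its extensions \cite{Har,Boa,Yam} come from the Fourier transform. Together with twists and M\"obius maps, this transform reduces every rigid irreducible connection on $\Pb^1$ to rank one \cite{Katz,Ari2}. In the non-rigid case the simplification stops. Dou\c cot \cite{Dou}, following ideas of Hiroe \cite{Hir}, determined where it stops for a single exponential factor; already the ramification of the Painlev\'e~I factor $z^{5/2}$ cannot be removed. These operations thus leave infinitely many inequivalent irregular types, to be studied one at a time.

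Our purpose is to show that this diversity disappears if one more operation is allowed, the direct image under a branched covering. Any connection has a distinguished isomonodromic deformation, in which the curve is fixed and all exponential factors are multiplied by a number $s$. We call it a \emph{ray}. Painlev\'e I--V and the radial Toda equations of pure $\mathrm{SU}(N)$ theory are rays. We prove that every solution along a ray defined over $\Qb$, whatever the genus, rank, pole orders and ramification, gives a solution of (\ref{D8}) such that
\begin{equation}\label{main}
\tau(s)=s^{c}e^{P(s)}\,\tau_{\mathrm{III}}\bigl(\kappa s^4\bigr).
\end{equation}
Here $\kappa$ is an algebraic number and $P$ is a finite linear combination of rational powers of $s$. The original connection is recovered from $q$ by algebraic operations. No limit is taken, and no condition is imposed on the monodromy. For deformations in arbitrary directions, over $\Cb$, we obtain a similar result with the Jimbo--Miwa--M\^ori--Sato (JMMS) system \cite{JMMS} in place of (\ref{D8}).

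The model for these statements is Belyi's theorem \cite{Bel}: a curve is defined over $\Qb$ exactly when it covers the sphere with three branch points. We prove an irregular counterpart in which Fourier transforms are allowed between the coverings. Belyi maps have been used before to construct algebraic Painlev\'e solutions by pull-back \cite{Kit}, and direct images of rank one systems underlie the theta function solutions of \cite{Kor}. To our knowledge the reduction theorems below are new. The tools used to lift them to solutions are adaptations of known ones. The local Fourier transform is studied in \cite{Mal,BE,Sab,Ari1}, and the idea of computing it by extracting a root of an operator is taken from \cite{GS}. Our trace formula follows \cite{Tate,SW}. Instances of Fourier duality for tau functions appear in \cite{HI,LS,AM}. We give full proofs of the versions that we need.

Section~\ref{sec2} defines irregular types, isomonodromic families and their tau functions. Section~\ref{sec3} shows that operations on types lift to solutions. The reduction of types is carried out in Section~\ref{sec4}, which contains the JMMS theorem and the Belyi theorem (Theorems~\ref{thJMMS} and~\ref{thBelyi}). Section~\ref{sec5} derives the main result, Theorem~\ref{thD8}, and applies it to the Painlev\'e equations.

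\section{Isomonodromy setup}\label{sec2}

\subsection{Irregular types}
Let $k$ be an algebraically closed field of characteristic zero and $X$ a connected smooth projective curve over $k$. A \emph{branch} at $p\in X(k)$ is a pair $(\gamma,\phi)$, where $\gamma(x)$ is a non-constant formal arc with $\gamma(0)=p$, and $\phi\in k((x))$. We identify pairs that differ by adding an element of $k[[x]]$ to $\phi$, or by substituting a nonzero element of $xk[[x]]$ for $x$. A branch is thus a Galois orbit of exponential factors.

If $\gamma$ has ramification $r$ and $\phi$ has a pole of order $\ell\ge0$, the \emph{slope} is $\ell/r$. The parameter $x$ is \emph{primitive} if $r$ is as small as possible, and $\ell$ is then the \emph{irregularity}. The branch with $\phi=0$ is \emph{tame}. A \emph{type} $\Theta$ consists of a finite set $S\subset X(k)$ of marked points and a finite set of branches at these points, including the tame ones. On $\Pb^1$ with coordinate $z$, the tame branches at finite points and the branches $\phi=uz$ at $\infty$, $u\in k$, are called \emph{standard}.

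We use two operations on types.
\begin{enumerate}
\item The \emph{direct image} $f_*\Theta$ under a non-constant map $f:X\to\Pb^1$. Its marked points are $0$, $\infty$, $f(S)$ and the critical values of $f$. Its branches are the $(f\circ\gamma,\phi)$ and the tame ones.
\item The \emph{Fourier transform} $\cF\Theta$. It is defined when $X=\Pb^1$, the points $0,\infty$ are marked, and all slopes at $\infty$ are at most $1$. The tame branch at $a\neq\infty$ goes to $-a\zeta$ at $\zeta=\infty$, and $uz$ goes to the tame branch at $\zeta=u$. Every other branch undergoes the Legendre transform
\begin{equation}\label{Leg}
\zeta=\frac{d\phi}{dz},\qquad \hat\phi=\phi-z\zeta .
\end{equation}
The points carrying these branches are marked, and the tame branches are added.
\end{enumerate}
The map (\ref{Leg}) is well defined on branches and is inverted by $z=-d\hat\phi/d\zeta$, see \cite{Mal,Sab}. It sends branches at finite points to $\infty$. A branch $uz+\phi_1$ at $\infty$, where $z$ and $\phi_1$ have poles of orders $r>\ell>0$, goes to a branch at $u$ with ramification $r-\ell$ and pole order $\ell$.

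We say that $\Theta$ \emph{reduces} to $\Theta'$ if a finite sequence of these operations takes it to a subset of $\Theta'$. For $s\in k^*$, let $s\Theta$ be obtained by multiplying every $\phi$ by $s$. If $\Theta$ reduces to $\Theta'$, then $s\Theta$ reduces to $s\Theta'$: one inserts the map $\zeta\mapsto\zeta/s$ after each Fourier transform.

\subsection{Isomonodromic families}
To discuss deformations, let $k$ be the algebraic closure of the field $\Cb(s_1,\ldots,s_m)$ of times. The symbol $\delta$ runs over the derivations $\partial/\partial s_i$. Solutions take values in an algebraically closed differential field $K\supset k$ with constants $\Cb$, over which every compatible linear system has a fundamental solution. Any field of meromorphic functions of the times embeds in such a field.

Let $M$ be a finite-dimensional $K(X)$-space with a flat connection along the curve and the times. For a non-constant $z\in k(X)$, the connection is given by commuting operators $\nabla_z$ and $\nabla^z_\delta$, the latter being the derivative at constant $z$. Its local pieces are of the following kind. A \emph{block} with branch $(\gamma,\phi)$ is a free $K[[x]]$-module $L$ of finite rank, with a flat connection $\nabla_x,\nabla_\delta$ on $L[x^{-1}]$, such that $L$ is preserved by
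\begin{equation}\label{block}
\D=x\nabla_x-x\phi'(x)\qquad\text{and}\qquad\nabla_\delta-\delta\phi .
\end{equation}
Here $\delta$ acts on series coefficientwise. Functions on $X$ act on $L[x^{-1}]$ through $\gamma$, and
\[
\nabla_z=z'(x)^{-1}\nabla_x,\qquad \nabla^z_\delta=\nabla_\delta-\delta z(x)\,\nabla_z .
\]

\begin{defin}\label{family}
A family of type $\Theta$ is a nonzero vector bundle $E$ on $X_K$, with a flat connection on its space $M$ of rational sections, such that
\begin{enumerate}
\item[(i)] the connection has no poles outside $S$;
\item[(ii)] the completion $E_p$ at each $p\in S$ is a direct sum of blocks with branches in $\Theta$;
\item[(iii)] $H^0(E)=H^1(E)=0$.
\end{enumerate}
\end{defin}

\begin{rmk}
Conditions (i) and (ii) are the usual isomonodromy conditions. In the setting of \cite{JMU}, the blocks have rank one and $E=\mathcal O(-1)^N$. In general the blocks come from the Levelt--Turrittin decomposition and the canonical lattice \cite{Mal2}.

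Condition (iii) can always be arranged without changing $M$. Suppose that $E$ has a nonzero section. Choose an unmarked point, and a horizontal basis $e_1,\ldots,e_N$ of the completion there, such that the $e_1$-component of the section does not vanish at this point. Replacing $e_1$ by $xe_1$ creates a tame block, lowers $h^0$ by one and preserves $h^1$. The dual step lowers $h^1$. If $X$ is defined over $\Qb$, the new points can be taken algebraic.
\end{rmk}

Solving linear equations order by order in $x$, we find in every block a \emph{normal basis}, annihilated by all $\nabla_\delta-\delta\phi$. These operators commute with $\D$, so the matrix of $\D$ in a normal basis has entries in $\Cb[[x]]$. The endomorphism of $L/xL$ induced by $\D$ is the \emph{residue}. A block is \emph{trivial} if it is tame and the connection has no pole on it. The completion at an unmarked point is a trivial block, so we may always add marked points.

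A \emph{$k$-structure} on a block is the $k[[x]]$-span of a basis in which the operators (\ref{block}) have matrices over $k[[x]]$. A normal basis gives one. A change of parameter, or the passage to a primitive parameter, multiplies $\D$ by a unit of $k[[x]]$ and adds a $k[[x]]$-multiple of $\D$ to $\nabla_\delta-\delta\phi$. It therefore takes blocks to blocks and $k$-structures to $k$-structures.

\subsection{Tau function}\label{sectau}
Let now $L$ denote the sum of all blocks of a family. Put $H=L[x^{-1}]$, and let $\pi:H\to H/L$ be the projection. By (iii), every collection of polar parts belongs to a unique section of $E$ over $X\setminus S$. This defines a right inverse $\sigma_E$ of $\pi$. Choose $k$-structures on the blocks and a second right inverse $\sigma_0$ defined over $k$. Choose also $z\in k(X)$ without poles or critical points outside $S$, enlarging $S$ if necessary. The \emph{tau form} $\omega_E=d\ln\tau_E$ is given by
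\begin{equation}\label{omega}
\omega_E(\delta)=\Tr\,\pi\nabla^z_\delta(\sigma_0-\sigma_E).
\end{equation}
The trace exists because $\sigma_0-\sigma_E$ takes values in $L$, where $\pi\nabla^z_\delta$ is $K$-linear of finite rank. We write $\equiv$ for equality modulo $k$.

\begin{lemma}\label{lemtrace}
\emph{(a)} Let $B_1,B_2$ be $K$-linear operators on $H$ which are defined over $k$, raise pole orders by a bounded amount, and preserve the image of $\sigma_E$. Then $\Tr\pi[B_1,B_2](\sigma_0-\sigma_E)\equiv0$.

\emph{(b)} Modulo $k$, the form $\omega_E$ does not depend on the choices made.
\end{lemma}
\begin{proof}
For a right inverse $\sigma$ of $\pi$, put $B^\sigma=\pi B\sigma$ and
\[
c_\sigma=\Tr\bigl([B_1,B_2]^\sigma-[B_1^\sigma,B_2^\sigma]\bigr).
\]
The operator under the trace has finite rank, since $1-\sigma\pi$ takes values in $L$. The differences $B_i^\sigma-B_i^{\sigma'}$ also have finite rank, and a commutator with an operator of finite rank is traceless. Hence
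\begin{equation}\label{cocycle}
\Tr\pi[B_1,B_2](\sigma-\sigma')=c_\sigma-c_{\sigma'} .
\end{equation}
If $B_1,B_2$ are defined over $k$, then $c_{\sigma_0}\in k$. If they preserve the image of $\sigma_E$, then $c_{\sigma_E}=0$. This proves (a).

On each block, $\nabla^z_\delta$ is the sum of an operator preserving $L$ and of
\[
\delta\phi-v\nabla_x=\bigl[\delta\phi\,\nabla_x-\tfrac12v\nabla_x^2,\;x\bigr],\qquad v=\delta z/z' .
\]
Both entries of this commutator are defined over $k$ for every $k$-structure. By (\ref{cocycle}), a change of the $k$-structures and of $\sigma_0$ alters (\ref{omega}) by an element of $k$. Changing parameters, or merging blocks with the same branch, is compatible with $k$-structures. A new marked point contributes nothing. Finally, a change of $z$ adds $h\nabla_z=\frac12[h\nabla_z^2,z]$ to $\nabla^z_\delta$, with $h\in k(X)$ regular outside $S$, and (a) applies.
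\end{proof}

On $\Pb^1$ we have $E=V\otimes\mathcal O(-1)$. At a marked point, let $\xi=z-a$ or $\xi=1/z$. The vectors $x^ie$, where $e$ runs over normal bases of the blocks and $0\le i<r$, form a $K[[\xi]]$-basis of $E_p$. Let $Q$ be the matrix of $\nabla^z_\delta$ in this basis. Let $G(\xi)$ express this basis through a basis of $V$, or of $\xi V$ if $p=\infty$. Take for the image of $\sigma_0$ the span of the $\xi^{-j}x^ie$ with $j\ge1$. The part of $\sigma_0-\sigma_E$ acting from $p$ to $p$ then has the integrable kernel
\[
\frac{G(\xi)^{-1}G(\xi')-1}{\xi'-\xi},
\]
and $\pi\nabla^z_\delta=\pi Q$ on $E_p$. Evaluating the kernel on the diagonal gives
\begin{equation}\label{JMU}
\omega_E(\delta)\equiv\sum_{p\in S}\operatorname{res}_p\Tr\bigl(G^{-1}dG\;Q\bigr).
\end{equation}
This is the definition of Jimbo, Miwa and Ueno \cite{JMU}.

\section{Transformations of families}\label{sec3}

Let $K_1$ be an algebraically closed field between $k$ and $K$. We say that $E$, or $M$, is \emph{defined over $K_1$} if it is obtained, together with $\nabla_z$, by extension of scalars from $K_1$. The following notion makes precise what we mean by an exact reduction.

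\begin{defin}\label{repr}
A family $E'$ represents a family $E$ if
\begin{enumerate}
\item[(a)] $\omega_{E'}\equiv\omega_E$;
\item[(b)] whenever $E$ is defined over $K_1$, so is $E'$;
\item[(c)] whenever $M'$ is defined over $K_1$, so is $M$.
\end{enumerate}
\end{defin}
This relation is transitive. We check it for three constructions.

\subsection{Direct images and twists}
Given $f:X\to\Pb^1$ over $k$, put $E'=f_*E$. Enlarge $S$ to the preimage of the marked set of $f_*\Theta$. The bundle $E'$ has the same cohomology and the same blocks as $E$, and no poles at unmarked points. It is therefore a family of type $f_*\Theta$. Taking $z=f$ in (\ref{omega}) gives (a), and (b) is clear.

For (c), note that $M$ is a direct summand of the connection $K(X)\otimes_{K(f)}M'$. If $M'$ is defined over $K_1$, the horizontal endomorphisms of this connection form an algebra $\mathcal E\otimes_{K_1}K$, with $\mathcal E$ finite-dimensional over $K_1$. As $K_1$ is algebraically closed, every idempotent of this algebra is conjugate to an idempotent of $\mathcal E$. Hence $M$ is defined over $K_1$.

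Next let $X=\Pb^1$ and $\infty\in S$. Take $\lambda\in\Cb$ and $g,h\in k(z)$ such that $g$, $h$ and $1/h$ have no poles outside $S$. The \emph{twist} by $g+\lambda\ln h$ keeps $E$ and adds the total differential $dg+\lambda\,dh/h$ to the connection. Blocks remain blocks, with $\phi$ replaced by $\phi+g$ and the residue shifted by $\lambda\ord_xh$. The operator $\nabla^z_\delta$ changes by a function $b\in k(z)$ regular outside $S$. Since $b=[b\nabla_z,z]$, Lemma~\ref{lemtrace} gives (a). Properties (b) and (c) are clear.

\subsection{Local Fourier transform}
Assume that $\cF\Theta$ is defined. A block is \emph{admissible} if its branch is not standard, or if its branch is standard and its residue in a primitive parameter has no integer eigenvalue. The Fourier transform renames the operators:
\begin{equation}\label{Four}
\zeta=\nabla_z,\qquad \hat\nabla_\zeta=-z,\qquad \hat\nabla^\zeta_\delta=\nabla^z_\delta .
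\end{equation}

\begin{lemma}\label{lemloc}
The operators (\ref{Four}) make an admissible block $L$ into an admissible block for the transformed branch, with the same $k$-structure. A tame block at a finite point with residue $\rho$ acquires the residue $\rho+1$.
\end{lemma}
\begin{proof}
Under (\ref{Four}), translations of $z$ become twists by multiples of $\zeta$, and twists by multiples of $z$ become translations of $\zeta$. We may therefore assume that the branch lies at $0$, or at $\infty$ with slope less than $1$. Let $\ell$ be the pole order of $\phi$.

Suppose that $\ell=0$. We can take $z=x^{\pm1}$ and $\phi=0$, so that $\zeta=\pm x^{\mp1}\D$. On $x^jL/x^{j+1}L$ the operator $\D$ acts as $\rho+j$, which is invertible. Hence $y=\zeta^{\mp1}$ maps each $x^jL$ bijectively onto $x^{j+1}L$, and $L$ is a free $K[[y]]$-module with the same basis. The identities $y\hat\nabla_y=\pm\zeta z=\D\pm1$ and $\hat\nabla^\zeta_\delta=\nabla_\delta$ settle this case.

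Suppose that $\ell>0$. The integer $n=\ell+\ord_xz$ is nonzero, and we choose $x$ so that $\phi'/z'=x^{-n}$. Let $\mathcal R$ be the algebra of series $\sum_{j\ge j_0}x^jP_j(\D)$ with $P_j\in k[\D]$ and $\D x=x(\D+1)$. It acts on $L[x^{-1}]$. Write $O(j_0)$ for a series starting at $x^{j_0}$ or later. Then
\[
\zeta=x^{-n}\bigl(1+(x\phi')^{-1}\D\bigr)=x^{-n}+O(\ell-n).
\]
Put $m=|n|$. For $\eta\in x+O(2)$, the map $Y\mapsto\sum_{i=0}^{m-1}\eta^iY\eta^{m-1-i}$ acts on leading terms by
\[
x^jP(\D)\longmapsto x^{j+m-1}\sum_{i=0}^{m-1}P(\D+i),
\]
which is a bijection. This has two consequences. First, the equation $y^{-n}=\zeta$ can be solved order by order, with $y=x+O(\ell+1)$. So $L$ is again a free $K[[y]]$-module with the same basis, and
\begin{equation}\label{subst}
\psi(y)=\psi(x)+O(\ord\psi+\ell)\qquad\text{for }\psi\in k((x)).
\end{equation}
Second, the value of a derivation of $\mathcal R$ on $y$ is determined by its value on $\zeta$. The commutators with $-z$ and with $\nabla^z_\delta$ are derivations of $\mathcal R$ sending $\zeta$ to $1$ and $0$. They therefore send $y$ to $dy/d\zeta=-y^{n+1}/n$ and $0$. Thus (\ref{Four}) defines a flat connection over $K((y))$, with $y\hat\nabla_y=n\zeta z$.

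It remains to check (\ref{block}). From (\ref{Leg}) we get $x\hat\phi'=nzx^{-n}$ and $\delta\hat\phi=\delta\phi-x^{-n}\delta z$. Both series have poles of order at most $\ell$, and
\[
n\zeta z=x\hat\phi'(x)+O(0),\qquad
\nabla^z_\delta=(\nabla_\delta-\delta\phi)+\delta\hat\phi(x)+O(0).
\]
By (\ref{subst}) we may replace $x$ by $y$ in these two series. Hence $y\hat\nabla_y-y\hat\phi'(y)$ and $\hat\nabla^\zeta_\delta-\delta\hat\phi(y)$ preserve $L$ and its $k$-structure.
\end{proof}

\subsection{Global Fourier transform}\label{secglob}
Suppose that every block of $E$ is admissible, apart from trivial blocks at finite points. In this subsection $L$ and $H$ include only the admissible blocks. Write $H=H_{\mathrm f}\oplus H_\infty$, according to whether the block lies at a finite point or at $\infty$, and similarly for $L$. By Lemma~\ref{lemloc}, $H_{\mathrm f}$ is a $K((1/\zeta))$-space with lattice $L_{\mathrm f}$. Likewise $H_\infty=\bigoplus_uH_u$, where $H_u$ is a $K((\zeta-u))$-space with lattice $L_u$.

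Let $\cM\subset M$ consist of the sections whose polar parts lie in admissible blocks. It is stable under the operators (\ref{Four}), and $H=\cM\oplus L$ by (iii). The map $\cM\to H_\infty$ is injective, so $\cM$ has no $K[\zeta]$-torsion. Let $\cN\subset\cM$ be the preimage of $L_\infty$. It is a $K[\zeta]$-module, and
\begin{equation}\label{split}
H_{\mathrm f}=\cN\oplus L_{\mathrm f},\qquad \cM/\cN=H_\infty/L_\infty .
\end{equation}
A basis of $W=\cN\cap\zeta L_{\mathrm f}$ is a $K[[1/\zeta]]$-basis of $\zeta L_{\mathrm f}$, and therefore $\cN=K[\zeta]\otimes W$. Define $E'=W\otimes\mathcal O(-1)$ on the $\zeta$-line. It has no cohomology, its sections over the affine line form $\cN$, and its completion at $\infty$ is $L_{\mathrm f}$. By (\ref{split}), the connection (\ref{Four}) has no finite poles except at the points $u$.

We now determine the completion at $u$. Put $\xi=\zeta-u$, and let $\cN_u\subset\cM_u$ be the tensor products of $\cN\subset\cM$ with $K[[\xi]]$ over $K[\zeta]$. The horizontal map $\varphi:\cM_u\to H_u$ induces an isomorphism $\cM_u/\cN_u\simeq H_u/L_u$. Its image $I$ satisfies $I+L_u=H_u$. Multiplying by $\xi$ gives $I+\xi L_u=H_u$, so $I=H_u$ by Nakayama's lemma. The kernel $N$ of $\varphi$ lies in $\cN_u$ and is stable under the connection. It is thus a trivial block.

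The submodule $N'=\bigcap_j\xi^j\cM_u$ is also stable under the connection, and $N\cap N'=\bigcap_j\xi^jN=0$. Given $v\in H_u$, choose $v_j\in\cM_u$ with $\varphi(v_j)=\xi^{-j}v$. Then $\xi^jv_j-\xi^{j+1}v_{j+1}\in\xi^jN$. Since $N$ is complete, the $\xi^jv_j$ converge to a preimage of $v$ in $N'$. It follows that $\cM_u\simeq N\oplus H_u$ and $\cN_u\simeq N\oplus L_u$. So $E'$ is a family of type $\cF\Theta$.

Trivial blocks do not contribute to (\ref{omega}). The remaining data $H$, $L$, $\cM$, $\nabla^z_\delta$ are the same for $E$ and $E'$, which proves (a). An admissible block at a finite point has no trivial subquotient as a formal connection. Hence $\cM$ is the minimal extension of $M$ to a $\mathcal D$-module on the affine $z$-line, and also the minimal extension of $M'$ on the affine $\zeta$-line. Minimal extension commutes with extension of scalars, which gives (c). It also gives (b): the module $\cN$ is cut out of $\cM$ by the lattice $E_\infty$, and $W$ is cut out of $\cN$ by the lattices $E_a+\nabla_zE_a$ at the finite marked points.

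The hypothesis on the blocks can always be met by a preliminary twist with $g=0$ and $h=\prod_{a\in S\setminus\infty}(z-a)$. For all but countably many $\lambda$ it makes every block admissible, and it does not change the type. We have proved the following.

\begin{theo}\label{thlift}
If $\Theta$ reduces to $\Theta'$, then every family of type $\Theta$ is represented by a family of type $\Theta'$.
\end{theo}

\begin{rmk}\label{rmkformal}
At each step the new blocks and the correction to $\omega$ are computed from the old blocks alone. They can therefore be taken the same for all solutions with given formal data.
\end{rmk}

\section{Reduction of irregular types}\label{sec4}

\subsection{Reduction to Poincar\'e rank one}
The first step is a Euclidean algorithm on the slopes.

\begin{lemma}\label{lemstd}
Every type over $k$ reduces to a type on $\Pb^1$ all of whose branches are standard.
\end{lemma}
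\begin{proof}
Take the direct image under a function with no poles on $S$. All branches at $\infty$ are then standard, and we will preserve this property. Let $I$ be the sum of the irregularities of the branches at finite points. It suffices to show that $I$ can be lowered when it is positive.

Let $a_j$ be the finite points carrying branches that are not tame. Let $\alpha_j$ be the largest slope at $a_j$, and put $m_j=\lceil\alpha_j\rceil$. Apply $\cF f_*$ with
\begin{equation}\label{euclid}
f=z+\sum_j(z-a_j)^{-m_j}.
\end{equation}
Under $f_*$ the branch $uz$ becomes $uf$, the branches at the $a_j$ move to $\infty$ with slopes at most $1$, and only tame branches remain at finite points. So $\cF$ is defined, and afterwards all branches at $\infty$ are again standard.

Consider a branch of slope $\alpha>0$ at $a_j$. If $\alpha=m_j$, it equals $uf+\phi_1$ with $\phi_1$ of smaller pole order, and its irregularity drops. If $\alpha<m_j$, it goes to $\zeta=0$ with slope $\alpha/(m_j-\alpha)$, and its irregularity does not increase.

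Thus $I$ drops if some $\alpha_j$ is an integer. Otherwise, after this step all non-tame branches at finite points lie at $0$, and we repeat it. Each repetition with a non-integer largest slope $\alpha=\ell/r$, written in lowest terms, keeps these branches at one point. It replaces $\alpha$ by $\ell/(\lceil\alpha\rceil r-\ell)$, whose denominator is less than $r$. After finitely many steps the largest slope is an integer, and $I$ drops.
\end{proof}

A family with standard branches has at most simple poles at finite points, and a diagonalizable leading term at $\infty$. Combining the lemma with Theorem~\ref{thlift}, we obtain the first universality statement.

\begin{theo}\label{thJMMS}
Every isomonodromic family, of any genus, rank and type and with any number of times, is represented by an isomonodromic family of the form
\[
\nabla_z=\partial_z+U+\sum_j\frac{R_j}{z-a_j},
\]
where $U$ is diagonalizable. The poles $a_j$ and the eigenvalues of $U$ are algebraic functions of the original times.
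\end{theo}

The deformation equations of this system are the JMMS equations, with repeated eigenvalues allowed as in \cite{Boa}.

\subsection{Belyi maps}
We use Belyi's theorem \cite{Bel} in the following form. For every finite subset of $\Pb^1(\Qb)$ there is a non-constant $\beta\in\Qb(z)$ which maps this subset, and all critical points of $\beta$, into $\{0,1,\infty\}$. After permuting the three values, any chosen point of the subset can be made a pole of $\beta$.

For $c\in k^*$ and an integer $d\ne0$, let $\br{c,d}$ be the branch
\[
z=c\,x^{-d},\qquad\phi=d/x .
\]
It lies at $\infty$ for $d>0$ and at $0$ for $d<0$. Every branch of irregularity one at $0$ or $\infty$ has this form. Let $\br{c,0}$ be the tame branch at $c$. Square brackets will denote the type formed by the listed branches and the tame branches at $0$ and $\infty$. In this notation, the Painlev\'e~V linear system has type $[\br{1,0},\br{c,1}]$, up to a scalar twist.

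Let $\cS$ be the Fourier transform followed by $\zeta\mapsto1/\zeta$. It preserves the tame branches at $0$ and $\infty$, and
\begin{equation}\label{shift}
\cS\br{c,d}=\br{c,d-1}.
\end{equation}
Indeed, (\ref{Leg}) gives $\zeta=x^{d-1}/c$ and $\hat\phi=(d-1)/x$ for $d\neq0,1$. The other two cases hold by definition.

Now let $\Theta$ be defined over $\Qb$. We reduce it in three steps.

\emph{Step 1.} Make $\Theta$ standard by Lemma~\ref{lemstd}, applied over $\Qb$. Take the direct image under a Belyi map for the marked points which has a pole, of order $e$ say, at $\infty$. The nonzero branches $uz$ keep irregularity one. The result is therefore contained in a type
\[
[\br{1,0},\br{c_1,e},\ldots,\br{c_m,e}].
\]

\emph{Step 2.} Applying $\cS^e$ gives $[\br{1,-e},\br{c_1,0},\ldots,\br{c_m,0}]$. The coefficients $c_i$ have now become positions of tame points. Take the direct image under a Belyi map for $\{0,\infty,c_1,\ldots,c_m\}$ which has a pole, of order $e'$, at $0$. The result is contained in a type $[\br{1,0},\br{c,d}]$ with $d=ee'$.

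\emph{Step 3.} If $d\ge2$, apply $\cS^{d-1}$ to obtain $[\br{1,1-d},\br{c,1}]$. Then take the direct image under
\begin{equation}\label{descent}
f=\lambda\,\frac{(z+b)^d}{z},\qquad b^d=\bigl((1-d)c\bigr)^{d-1}.
\end{equation}
Along both listed branches $f$ has a pole of order $d-1$ in $x$. Each of them becomes a branch $\br{c',d-1}$, where $c'$ is the value of $f\cdot((d-1)/\phi)^{d-1}$ at $x=0$. This value is $(-1)^{d-1}\lambda b^d$ for the first branch and $\lambda((d-1)c)^{d-1}$ for the second. The two agree by the choice of $b$. The finite critical points of $f$ are $-b$ and $b/(d-1)$. The first critical value is $0$, and we choose $\lambda$ so that the second is $1$. We obtain $[\br{1,0},\br{c',d-1}]$, and repeat until $d=1$.

This proves one half of the following theorem.

\begin{theo}\label{thBelyi}
A type over $k$ reduces to a Painlev\'e~V type $[\br{1,0},\br{c,1}]$, $c\in k^*$, if and only if it is isomorphic to $s\Theta$, where $s\in k^*$ and the curve and the type $\Theta$ are defined over $\Qb$.
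\end{theo}
\begin{proof}
It remains to prove necessity. Call the types in the second condition arithmetic. Painlev\'e~V types are arithmetic, and so are subsets of arithmetic types. It suffices to show that the property passes backwards through both operations.

Suppose that $s^{-1}f_*\Theta$ is defined over $\Qb$ in some coordinate on $\Pb^1$. The critical values of $f$ are marked, hence algebraic. So the covering $(X,f)$ has a model over $\Qb$. The marked points of $\Theta$ lie over algebraic points. The branches of $s^{-1}\Theta$ are Puiseux polynomials with algebraic coefficients in local coordinates on $\Pb^1$, so they are algebraic on $X$.

Suppose that $s^{-1}\cF\Theta$ is defined over $\Qb$ in some coordinate. Since $0$ and $\infty$ are marked, we can take this coordinate to be $a\zeta$ with $a\in k^*$. The inverse Legendre transform then shows that $s^{-1}\Theta$ is defined over $\Qb$ in the coordinate $z/(as)$.
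\end{proof}

\section{Matrix Painlev\'e III ($D_8$)}\label{sec5}

\subsection{Associated linear system}\label{secassoc}
From now on $k=\overline{\Cb(s)}$ and $E$ is a family of type $s\Theta$, with $\Theta$ defined over $\Qb$. Each Fourier transform is understood to be followed by $\zeta\mapsto\zeta/s$. A family on the $y$-line will be called \emph{of class $\mu$} if its only marked points are $0$ and $\infty$, and its blocks have branches $\pm\mu s/y$ at $0$ and $\pm\mu sy$ at $\infty$.

Apply Steps 1--3 and then the map $z\mapsto z^2$. By Theorem~\ref{thlift}, $E$ is represented by a family of type $s[\br{1,0},\br{c,2}]$ with $c\in\Qb^*$. The operation $\cS$ turns its branches into $0,-s/y$ at $0$ and $0,sy/c$ at $\infty$. Twisting by $\frac s2(1/y-y/c)$ and passing to the coordinate $y/\sqrt c$, we obtain a transformation
\begin{equation}\label{toclass}
\text{type }s[\br{1,0},\br{c,2}]\quad\longrightarrow\quad\text{class }\frac1{2\sqrt c}.
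\end{equation}

So $E$ is represented by a family of some class $\mu_0\in\Qb^*$. We have no control over its residues, whereas (\ref{D8}) will require a scalar residue at one of the two points. To achieve this, take the direct image under
\[
z=\tfrac14\bigl(y+y^{-1}\bigr)^2 .
\]
All blocks at $\infty$ now have the branch $s\br{\mu_0^{-2},2}$, and are admissible. The fibers over $z=0$ and $z=1$ consist of the simple critical points $y=\pm i$ and $y=\pm1$, where the connection had no pole. At such a point choose $x$ with $z-z(0)=x^2$, and a horizontal basis $e$. Then
\[
K[[x]]\,e=K[[x^2]]\,e\oplus K[[x^2]]\,xe
\]
is the sum of a trivial block and a tame block with scalar residue $\frac12$.

The hypothesis of Subsection~\ref{secglob} therefore holds without a preliminary twist, and we apply (\ref{toclass}) once more. By Lemma~\ref{lemloc}, $E$ is represented by a family of class $\mu=\mu_0/2$ \emph{whose blocks at $y=0$ all have scalar residue $\frac32$}. Denote this family by $E'=V\otimes\mathcal O(-1)$.

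\subsection{Deformation equations and tau function}
Put $\nu=\mu s$ and $\vartheta=s\partial_s$. Let $J(y)=A+A_1y+\ldots$ be the involution of $E'_0=V[[y]]$ which equals $\pm1$ on the blocks with branch $\pm\nu/y$. Let $B$ be the leading term of the analogous involution at $\infty$. By (\ref{block}), the operators $y\nabla_y+\nu J/y$ and $s\nabla_s-\nu J/y$ preserve $E'_0$. Together with the corresponding statement at $\infty$, this gives
\begin{equation}\label{Lax}
y\nabla_y=y\partial_y+\nu By+C-\frac{\nu A}{y},\qquad
s\nabla_s=\vartheta+\nu By+\tilde C+\frac{\nu A}{y},\qquad A^2=B^2=1 .
\end{equation}
Changing the basis of $V$ by a solution of $\vartheta g=(C-\tilde C)g$, we may assume that $\tilde C=C$. The two operators commute if and only if
\begin{equation}\label{ABC}
\vartheta B=0,\qquad \vartheta A=2[A,C],\qquad \vartheta C=2\nu^2[B,A].
\end{equation}

The condition on the residue reads $C+\nu A_1=\frac32$. Since $J^2=1$, the matrix $A_1$ anticommutes with $A$, and hence so does $C_0=C-\frac32$. Thus $\Tr C_0=0$ and $\vartheta A=4AC_0$. Define
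\begin{equation}\label{qdef}
t=\frac{\nu^4}{16},\qquad q=\frac{\nu^2}{4}\,BA .
\end{equation}
Then $t\partial_t=\vartheta/4$ and $tq^{-1}=\frac{\nu^2}4AB$. Equations (\ref{ABC}) give
\begin{equation}\label{logform}
tq^{-1}q_t=\tfrac12+C_0,\qquad
t\partial_t\bigl(tq^{-1}q_t\bigr)=\frac{\nu^2}2(BA-AB)=2q-2tq^{-1}.
\end{equation}
Multiplying the last equation by $q/t^2$ on the left, we obtain (\ref{D8}).

We compute the tau form from (\ref{JMU}). In a normal basis $G=G_0+G_1y+\ldots$ at $y=0$, the involution $J$ is a constant diagonal matrix $J_0$, and $sQ=\nu J_0/y$. The matrix of $y\nabla_y$ in this basis is $-\nu J_0/y+R_0+R_1y+\ldots$, with $R_i$ independent of $s$. Therefore
\[
G^{-1}\Bigl(\nu By+C-\frac{\nu A}y\Bigr)G=-\frac{\nu J_0}y+R_0+\bigl(R_1-G_0^{-1}G_1\bigr)y+\ldots
\]
Taking the constant term of the trace of the square, we find
\[
\Tr C^2-2\nu^2\Tr AB=\Tr R_0^2-2\nu\Tr J_0R_1+2\nu\Tr J_0G_0^{-1}G_1 .
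\]
The last term is twice the contribution of $y=0$ to $s\,\omega_{E'}(\partial_s)$. The substitution $y\mapsto1/y$ exchanges $A$ and $B$ and changes the sign of $C$, so $y=\infty$ contributes the same amount modulo $k$. Comparing with (\ref{tauD8}), we conclude that
\begin{equation}\label{taufinal}
s\,\omega_E(\partial_s)\equiv\Tr C_0^2-2\nu^2\Tr AB=4t\partial_t\ln\tau_{\mathrm{III}}-\tfrac14\dim V .
\end{equation}

On a ray the congruences can be sharpened. Let $k_0\subset k$ be the ring of finite linear combinations of rational powers of $s$. Each coordinate and each exponential factor met above is a power of $s$ times a series independent of $s$. The local computations in Sections~\ref{sec2} and~\ref{sec3} use only ring operations, $\partial_s$, division by nonzero complex numbers, and inverses and roots of the leading coefficients of these series. If we start from normal bases, they remain valid with $k_0$ in place of $k$. So (\ref{taufinal}) holds modulo $k_0$, and integrating it gives (\ref{main}).

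Finally, $B$ is constant by (\ref{ABC}). Formulas (\ref{qdef}) and (\ref{logform}) express $q,q_t$ rationally through $s,A,B,C$, and $A,C$ through $s,q,q_t,B$. With Definition~\ref{repr} and Remark~\ref{rmkformal}, this completes the proof of our main result.

\begin{theo}\label{thD8}
Let $\Theta$ be any type defined over $\Qb$. There is $\kappa\in\Qb^*$ such that every isomonodromic family $E$ of type $s\Theta$ gives an invertible matrix solution $q(t)$ of Painlev\'e~III $(D_8)$, with $t=\kappa s^4$ and the following properties.
\begin{enumerate}
\item[(a)] $\tau_E(s)=s^ce^{P(s)}\tau_{\mathrm{III}}(t)$, where $c\in\Cb$ and $P$ is a finite linear combination of rational powers of $s$.
\item[(b)] If $E$ is defined over $K_1$, then $(q,q_t)$ is simultaneously conjugate to a pair of matrices over $K_1$.
\item[(c)] The original connection $M$ is defined over the algebraic closure of the field generated over $\Cb(s)$ by the entries of $q$ and $q_t$.
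\end{enumerate}
The size of $q$ and the factor in \emph{(a)} can be taken the same for all families with the same formal data.
\end{theo}

\begin{rmk}
The matrix $q$ is obtained from the coefficients of $E$ by algebraic operations and by solving one linear equation for $g$. If these coefficients are meromorphic functions of $s$, then $q$ is holomorphic near a generic point.
\end{rmk}

\begin{rmk}
The solutions obtained are special solutions of a matrix equation whose size grows with the degrees of the Belyi maps. The theorem does not supply a series expansion for them. Nor does it concern the time of Painlev\'e~VI, since rescaling acts trivially on Fuchsian systems. Deformations other than rays fall under Theorem~\ref{thJMMS}.
\end{rmk}

\subsection{Painlev\'e equations}
The table lists the branches of the usual linear systems, with a suitably normalized time $T$; see \cite{JM,PS} for the Painlev\'e cases. In each row, multiplying $z$ by a power of $T$ turns the type into $s\Theta$ with $\Theta$ defined over $\Qb$.
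\[
\renewcommand\arraystretch{1.25}
\begin{array}{l|l|l|l}
 & \text{at }\infty & \text{at finite points} & s\\ \hline
\text{PI} & \frac45z^{5/2}+Tz^{1/2} & \text{none} & T^{5/4}\\
\text{PII} & \pm\bigl(\frac13z^3+\frac12Tz\bigr) & \text{none} & T^{3/2}\\
\text{PIII}\,(D_6) & \pm z & \pm T/z & T^{1/2}\\
\text{PIII}\,(D_7) & z^{1/2} & \pm T/z & T^{1/3}\\
\text{PIV} & \pm\bigl(\frac12z^2+Tz\bigr) & \text{tame at }0 & T^2\\
\text{PV} & \pm\frac12Tz & \text{tame at }0,1 & T\\
\text{radial }\mathrm{SU}(N)\text{ Toda} & z^{1/N} & (T/z)^{1/N} & T^{1/(2N)}
\end{array}
\]
Theorem~\ref{thD8} therefore applies to all these equations, with arbitrary complex parameters. For non-resonant formal exponents, the bundle $E$ is determined by $M$ and the exponents. By (c), the transcendent itself is then an algebraic function of $t$ and the entries of $q$ and $q_t$.

For Painlev\'e I and II, one covering and one Fourier transform suffice. For Painlev\'e~I, put $z=b(\xi^2-\frac12)$ with $b^2=-8T$. Modulo negative powers of $\xi$, the exponential factor becomes a Chebyshev polynomial:
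\[
\tfrac45z^{5/2}+Tz^{1/2}=s\,(16\xi^5-20\xi^3+5\xi),\qquad s=\frac{b^{5/2}}{20}.
\]
Its square $f=(16\xi^5-20\xi^3+5\xi)^2$ is a polynomial of degree $5$ in $z$. It has four simple finite critical points, all lying over $0$ and $1$. The direct image under $f$ has type $s[\br{1,0},\br{4,2}]$, with no tame block at $\infty$. Each critical point contributes a trivial block and a block of rank $2$ with residue $\frac12$. We are thus at the last step of Subsection~\ref{secassoc}, with $\mu=\frac14$. Every Painlev\'e~I transcendent gives an $8\times8$ solution of (\ref{D8}), with
\[
t=(s/8)^4=-\frac{T^5}{20000}.
\]

For Painlev\'e~II, put $z=b\xi$ with $b^2=-2T$. The branches become $\pm s(4\xi^3-3\xi)$ with $s=b^3/12$. The polynomial $f=(4\xi^3-3\xi)^2$ has five simple finite critical points over $0$ and $1$. In the same way, the general solution of Painlev\'e~II, for any value of its parameter, gives a $10\times10$ solution of (\ref{D8}), with $t=T^6/1152^2$.

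\end{document}
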